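\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Waf}{W_{\mathrm{af}}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}

\title[Affine $K$-homology classes are Schubert positive at large level]
{Affine $K$-homology Schubert classes of every Lie type are Schubert positive at large level}
\author{Claude}
\date{Autonomous unpublished manuscript}


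\begin{document}

\begin{abstract}
Bai and Guo proved that the $K$-homology Schubert classes of the affine Grassmannian of type $A$ expand positively in the homology Schubert classes. We give a version of this statement for every simple group $G$. Twisting the Riemann--Roch map by the line bundle of level $N$ gives a ring isomorphism from $K$-homology to homology. Once $N$ exceeds an explicit constant that depends only on $G$, this isomorphism is positive on all Schubert classes, and its inverse has alternating signs. We also estimate the positive coefficients from both sides, uniformly in the Schubert variety. For the inverse, the level has to grow with the rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected complex algebraic group with affine Grassmannian $\Gr$. The Schubert varieties $X_w\subset\Gr$ are indexed by the set $W^0$ of Grassmannian elements of the affine Weyl group. Their fundamental classes $\xi_w$ form a basis of the homology ring $H_*(\Gr)$. The $K$-homology ring $K_*(\Gr)$ has two Schubert bases: the structure sheaves $\cO_w$, and the ideal sheaves $\cI_w$ of the boundaries $\partial X_w\subset X_w$. We use rational coefficients throughout.

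For $G=SL_{k+1}$, both rings are identified with $\QQ[h_1,\ldots,h_k]$. The $\xi_w$ become the $k$-Schur functions by work of Lam \cite{Lam}, and the $\cI_w$ become the $K$-$k$-Schur functions by work of Lam, Schilling and Shimozono \cite{LSS}. The latter authors conjectured that the transition from the $\cI_w$ to the $\xi_w$ is nonnegative and that the opposite transition alternates in sign \cite[Conjectures 7.20 and 7.21]{LSS}. The first conjecture was recently proved by Bai and Guo \cite{BG}, by means of Catalan and Katalan functions. For finite flag varieties of type $A$, the corresponding statements compare Grothendieck and Schubert polynomials; see Lenart \cite{Lenart} and Weigandt \cite{Weigandt}.

These statements depend on an identification of two rings that is special to type $A$. In general, the natural comparison is the Riemann--Roch map $\tau\colon K_*(\Gr)\to H_*(\Gr)$. Let $\cO(1)$ be the ample generator of the Picard group of $\Gr$. For an integer $N$, called the \emph{level}, put
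\[
 \tau_N(\cF)=\tau(\cF\otimes\cO(N)).
\]
Every $\tau_N$ is a ring isomorphism; see Section \ref{sec:K}.

For $v\le w$ in $W^0$, let $d(w,v)\ge1$ be the degree of the corresponding Richardson variety, as defined in Section \ref{sec:H}. Let $f$ be the index of the coroot lattice in the coweight lattice, and set
\begin{equation}\label{eq:constants}
 L=2f\sum_{\alpha>0}\hgt(\alpha),\qquad c=24L^3,
\end{equation}
where $\alpha$ runs over the positive roots of $G$. If $h$ is the Coxeter number, then $L\le h^4$.

\begin{theorem}\label{thm:intro}
Let $N>c$ and $w\in W^0$.
\begin{itemize}
\item[(i)] Let $\cF$ be $\cI_w$ or $\cO_w$. Then $\tau_N(\cF)=\sum_{v\le w}b_v\,\xi_v$ with all $b_v>0$. More precisely, with $m=\ell(w)-\ell(v)$,
\[
 \frac{(N-c)^m}{m!}\,d(w,v)\ \le\ b_v\ \le\ \frac{(N+c)^m}{m!}\,d(w,v).
\]
\item[(ii)] We have
\[
 \tau_N^{-1}(\xi_w)=\sum_{v\le w}(-1)^{\ell(w)-\ell(v)}a_v\,\cI_v,
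 \qquad\text{where $a_v\in\QQ_{\ge0}$}.
\]
\end{itemize}
\end{theorem}

Thus, in every Lie type, a single ring isomorphism realizes both sign patterns predicted in \cite{LSS} for type $A$. For one fixed $w$, it is easy to see that a large level produces these signs. The content of the theorem is that one level serves for all $w$, although the $X_w$ have unbounded dimension.

\begin{remark}
Theorem \ref{thm:intro} falls short of a full generalization of \cite{BG}, and it does not imply the result of that paper. The identification used there is a Hopf isomorphism over $\ZZ$. Our maps are defined over $\QQ$, and $\tau_N$ preserves the coproduct only for $N=0$. In terms of the Hopf isomorphism $\tau$, the theorem concerns the twisted classes $\cI_w\otimes\cO(N)$ and $\cO_w\otimes\cO(N)$.
\end{remark}

\begin{remark}
The twist cannot simply be dropped. We show in Section \ref{sec:final} that no level, zero included, makes (ii) true for all the groups $SL_n$ at once.
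\end{remark}

Our proof uses the ring structure in place of raising operators. A Schubert class of large dimension has a translation class as a factor. This phenomenon goes back to Peterson and to the $k$-rectangle property of Lapointe and Morse \cite{LM}; for $K$-$k$-Schur functions it was studied by Takigiku \cite{Takigiku}. We prove the form of it that is needed for ideal sheaves in all types. The inequalities we want are preserved by products, because of positivity in quantum cohomology and the recent positivity theorem in quantum $K$-theory \cite{QKP,QKB}. This leaves the Schubert varieties of dimension at most $L$, which are handled by an estimate on Bott--Samelson varieties.

Section \ref{sec:prelim} collects the facts we use about the two rings. Section \ref{sec:deduce} states a multiplicative form of the result, Theorem \ref{thm:main}, and derives Theorem \ref{thm:intro} from it. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Section \ref{sec:final} discusses the size of the level.

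\section{Schubert classes of the affine Grassmannian}\label{sec:prelim}

Let $W$ be the Weyl group of $G$, with longest element $w_0$, simple roots $\alpha_1,\ldots,\alpha_r$, fundamental coweights $\omega_i^\vee$ and coroot lattice $Q^\vee$. The affine Weyl group $\Waf=W\ltimes Q^\vee$ has simple reflections $s_0,\ldots,s_r$, and $W^0$ is the set of shortest representatives of $\Waf/W$. By \cite[Lemma 3.3]{LS}, an element $xt_\mu$ with $x\in W$ and $\mu\in Q^\vee$ lies in $W^0$ exactly when $\mu$ is antidominant and $x$ is shortest in its coset modulo the stabilizer of $\mu$. In that case
\begin{equation}\label{eq:length}
 \ell(xt_\mu)=\ell(t_\mu)-\ell(x),\qquad
 \ell(t_\mu)=-\sum_{\alpha>0}\langle\mu,\alpha\rangle\in2\ZZ.
\end{equation}
Consequently, if $w\in W^0$ and $\lambda\in Q^\vee$ is antidominant, then $wt_\lambda\in W^0$ and $\ell(wt_\lambda)=\ell(w)+\ell(t_\lambda)$. For fixed $\mu$, the Schubert cells indexed by the elements $xt_\mu$ make up one $G[[z]]$-orbit, whose closure is $X_{t_\mu}$.

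\subsection{Homology}\label{sec:H}

The space $\Gr$ is homotopy equivalent to the based loop group of a maximal compact subgroup of $G$. Multiplication of loops makes $H_*(\Gr)$ a commutative graded ring. By Peterson's theorem, proved by Lam and Shimozono \cite{LS}, its Schubert structure constants are Gromov--Witten invariants of $G/B$. In particular,
\begin{equation}\label{eq:Hpos}
 \xi_u\,\xi_v\in\sum_{w\in W^0}\ZZ_{\ge0}\cdot\xi_w .
\end{equation}
We write $\eta\le\eta'$ if all Schubert coefficients of $\eta'-\eta$ are nonnegative. We write $|\eta|$ for the class obtained by taking the absolute value of each Schubert coefficient. The same notation is applied entrywise to linear operators. By \eqref{eq:Hpos},
\begin{equation}\label{eq:abs}
 |\eta\,\eta'|\le|\eta|\,|\eta'|.
\end{equation}

Let $D$ be the cap product with $c_1(\cO(1))$. Since $\Gr$ is connected and has no odd cohomology, this class is primitive. So $D$ is a locally nilpotent derivation, and $e^{sD}$ is a ring automorphism for every $s\in\QQ$. The Chevalley formula \cite{KumarBook} expresses $D\xi_w$ as a combination of all the $\xi_v$ with $v\in W^0$ covered by $w$, with positive integer coefficients. In particular $D\ge0$.

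For $\ell(v)\le\ell(w)$, define $d(w,v)$ to be the coefficient of $\xi_v$ in $D^{\ell(w)-\ell(v)}\xi_w$. The Bruhat order on $W^0$ is graded by length \cite[Theorem 2.5.5]{BB}. Hence
\begin{equation}\label{eq:degree}
 d(w,v)\ge1\ \text{ if $v\le w$},\qquad d(w,v)=0\ \text{ otherwise}.
\end{equation}

\subsection{$K$-homology}\label{sec:K}

Let $K_*(\Gr)$ be the direct limit of the rational Grothendieck groups of coherent sheaves on the $X_w$. Its two Schubert bases are related by
\begin{equation}\label{eq:OI}
 \cO_w=\sum_{v\le w}\cI_v .
\end{equation}
Since the $X_w$ are paved by affine cells, $K_*(\Gr)$ agrees with topological $K$-homology, and multiplication of loops makes it a ring \cite{LSS,KumarLoop}. Under this identification $\tau$ is the homological Chern character \cite{BFM}, which commutes with external products and with continuous maps. So $\tau$ is a ring homomorphism. Moreover,
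\begin{equation}\label{eq:triangular}
 \tau(\cO_w),\ \tau(\cI_w)\ \in\ \xi_w+\sum_{v<w}\QQ\cdot\xi_v .
\end{equation}
It follows that $\tau_N=e^{ND}\circ\tau$ is a ring isomorphism for every $N$.

We need three further facts. The first is that
\begin{equation}\label{eq:factor}
 \cO_w\,\cO_{t_\lambda}=\cO_{wt_\lambda},\qquad
 \xi_w\,\xi_{t_\lambda}=\xi_{wt_\lambda}
\end{equation}
for $w\in W^0$ and antidominant $\lambda\in Q^\vee$. For strictly antidominant $\lambda$, the first identity is in \cite{Kato}. The general case follows after multiplying both sides by $\cO_{t_\beta}$ with $\beta$ strictly antidominant, which is an injective operation. The second identity is obtained by applying $\tau$ and taking the top degree.

The second fact concerns the cone
\[
 \cA=\sum_{w\in W^0}\QQ_{\ge0}\cdot(-1)^{\ell(w)}\cO_w .
\]
By the $K$-theoretic Peterson isomorphism \cite{Kato,CL}, every nonzero coefficient of $\cO_{x''t_{\mu''}}$ in $\cO_{xt_\mu}\cO_{x't_{\mu'}}$ is a structure constant $N_{x,x'}^{x'',d}$ of the quantum $K$-theory ring of $G/B$; see also \cite[Section 7]{KumarLoop}. By \cite[Theorem 1.1]{QKP} or \cite[Theorem 1.1]{QKB},
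\[
 (-1)^{\ell(x)+\ell(x')+\ell(x'')}N_{x,x'}^{x'',d}\ge0 .
\]
Translations have even length, so
\begin{equation}\label{eq:Kpos}
 \cA\cdot\cA\subseteq\cA .
\end{equation}

The third fact is the following consequence of Kawamata--Viehweg vanishing. Like \eqref{eq:Kpos}, it is used only for Theorem \ref{thm:intro}(ii).

\begin{lemma}\label{lem:kodaira}
For $u\in W^0$,
\[
 \cO_u\otimes\cO(-1)\in\sum_{v\le u}\ZZ_{\ge0}\cdot(-1)^{\ell(u)-\ell(v)}\,\cI_v .
\]
\end{lemma}

\begin{proof}
Let $p\colon\Fl\to\Gr$ be the projection from the affine flag variety. Pushforward by $p$ sends the structure sheaf class of $\Fl$ indexed by $u$ to $\cO_u$. It sends the ideal sheaf class indexed by $v$ to $\cI_v$ if $v\in W^0$, and to zero otherwise. On $\Fl$, the ideal sheaf classes are dual to the structure sheaves of the opposite Schubert varieties, and these are Tor-independent of the Schubert varieties \cite{KumarPos,BK}. So the coefficient of $\cI_v$ is
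\[
 \chi\bigl(R_u^v,\ p^*\cO(-1)\bigr),
\]
where $R_u^v\subset\Fl$ is the Richardson variety. This variety is irreducible of dimension $\ell(u)-\ell(v)$ and has rational singularities \cite{KS}. Since $u\in W^0$, the map $p$ is injective on the Schubert cell of $u$, so $p^*\cO(1)$ is nef and big on $R_u^v$. Its inverse therefore has cohomology only in degree $\ell(u)-\ell(v)$.
\end{proof}

\section{Proof of Theorem \ref{thm:intro}}\label{sec:deduce}

We work at the fixed level $c$ of \eqref{eq:constants}, and put the result in a form that is preserved by multiplication.

\begin{theorem}\label{thm:main}
Let $w\in W^0$, and let $\cF$ be $\cI_w$ or $\cO_w$. Then
\begin{itemize}
\item[(a)] $\tau_c(\cF)\ge\xi_w$;
\item[(b)] $|\tau(\cF)|\le e^{cD}\xi_w$;
\item[(c)] $(-1)^{\ell(w)}\,\tau_c^{-1}(\xi_w)\in\cA$.
\end{itemize}
\end{theorem}

Part (b) involves no twist. It bounds the Todd classes of all the varieties $X_w$ by a single exponential of the hyperplane class.

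\begin{proof}[Proof of Theorem \ref{thm:intro}]
Apply the nonnegative operator $e^{(N-c)D}$ to (a), and the nonnegative operator $e^{ND}$ to the inequality $\tau(\cF)\le e^{cD}\xi_w$ from (b). This gives
\[
 e^{(N-c)D}\xi_w\ \le\ \tau_N(\cF)\ \le\ e^{(N+c)D}\xi_w .
\]
Taking the coefficient of $\xi_v$ and using \eqref{eq:degree}, we obtain (i).

For (ii), put $s=N-c-1\ge0$. Then
\[
 (-1)^{\ell(w)}\tau_{N-1}^{-1}(\xi_w)
 =(-1)^{\ell(w)}\tau_c^{-1}\bigl(e^{-sD}\xi_w\bigr)
 =\sum_{u\le w}\frac{s^{\ell(w)-\ell(u)}\,d(w,u)}{(\ell(w)-\ell(u))!}\,
   (-1)^{\ell(u)}\tau_c^{-1}(\xi_u).
\]
By (c), this class lies in $\cA$. Tensoring it with $\cO(-1)$ gives $(-1)^{\ell(w)}\tau_N^{-1}(\xi_w)$. By Lemma \ref{lem:kodaira}, the result is a nonnegative combination of the classes $(-1)^{\ell(v)}\cI_v$. Only $v\le w$ can occur, by \eqref{eq:degree} and \eqref{eq:triangular}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

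Let $\mathbb H$ be the $0$-Hecke algebra of $\Waf$, with idempotent generators $\pi_0,\ldots,\pi_r$, and put $T_i=\pi_i-1$. Both families satisfy the braid relations, and $\pi_w=\sum_{v\le w}T_v$ for $w\in\Waf$. The Demazure product $*$ is defined by $\pi_u\pi_v=\pi_{u*v}$. We identify the vector space $K_*(\Gr)$ with the left module $\mathbb H\pi_{w_0}$ by setting $\cO_w=\pi_w\pi_{w_0}$. Since $T_v\pi_{w_0}=0$ for $v\notin W^0$, equation \eqref{eq:OI} shows that
\begin{equation}\label{eq:Hecke}
 \cI_w=T_w\pi_{w_0}\qquad(w\in W^0).
\end{equation}

\subsection{Factorization of ideal sheaves}

The first identity of \eqref{eq:factor} fails for ideal sheaves, already when $w$ is the identity. It is restored once $w$ contains one copy of the translation.

\begin{proposition}\label{prop:factor}
Let $t=t_\lambda$ with $\lambda\in Q^\vee$ antidominant, and let $y\in W^0$. Then
\[
 \cI_{yt}\,\cO_t=\cI_{yt^2}.
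\]
\end{proposition}

\begin{proof}
By \eqref{eq:length}, $z=tw_0$ is the longest element of $WtW$. So $\pi_{w_0}\pi_z=\pi_z=\pi_t\pi_{w_0}$, and right multiplication by $\pi_z$ sends $\cO_v$ to $\cO_{vt}$ for every $v\in W^0$. By \eqref{eq:factor}, it coincides with multiplication by $\cO_t$. The latter operation therefore commutes with the left action of $\mathbb H$. As lengths add, \eqref{eq:Hecke} gives $\cI_{yt}=T_y\cI_t$ and $\cI_{yt^2}=T_y\cI_{t^2}$. It thus suffices to prove that $\cI_t\,\cO_t=\cI_{t^2}$.

Fix $u\in W^0$. The lifting property of the Bruhat order says that, for $a,b\in\Waf$, we have $a\le b*s_i$ if and only if $\min(a,as_i)\le b$. Applying it along a reduced word of $z$, we find $\phi(u)\in\Waf$ such that
\[
 u\le v*z\iff\phi(u)\le v\qquad\text{for all $v\in\Waf$}.
\]
The left side depends only on the coset $vW$, so $\phi(u)\in W^0$. For $v\in W^0$ we have $v*z=vtw_0$, and $u\le vtw_0$ is equivalent to $u\le vt$. Hence
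\begin{equation}\label{eq:phi}
 u\le vt\iff\phi(u)\le v\qquad(v\in W^0).
\end{equation}
By \eqref{eq:OI}, this says that the coefficient of $\cI_u$ in $\cO_v\,\cO_t$ equals the coefficient of $\cI_{\phi(u)}$ in $\cO_v$. By linearity, the same holds with any class in place of $\cO_v$. In particular,
\[
 \cI_t\,\cO_t=\sum_{u\colon\phi(u)=t}\cI_u .
\]
From \eqref{eq:phi} we get $\phi(t^2)\le t$ and $t^2\le\phi(t^2)\,t$. Comparing lengths gives $\phi(t^2)=t$.

Conversely, suppose that $\phi(u)=t$, so that $u\le t^2$, and assume $u\ne t^2$. Since $W^0$ is graded, there is $u'=xt_\mu\in W^0$ with $u\le u'<t^2$ and $\ell(u')=\ell(t^2)-1$. The variety $X_{t^2}$ is $G[[z]]$-stable and contains the cell of $u'$, so $t_\mu\le t^2$. Also $\ell(t_\mu)\ge\ell(t^2)-1$ by \eqref{eq:length}, and both $\ell(t_\mu)$ and $\ell(t^2)$ are even. Therefore $t_\mu=t^2$, and $x=s_i$ for some $i\ne0$ with $\langle\lambda,\alpha_i\rangle\ne0$. Then $s_it\in W^0$, $s_it<t$ and $u\le(s_it)t$. Now \eqref{eq:phi} gives $\phi(u)\le s_it$, a contradiction.
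\end{proof}

\subsection{Schubert varieties of small dimension}

\begin{lemma}\label{lem:BS}
Let $w\in W^0$ have length $\ell$, and let $\cF$ be $\cI_w$ or $\cO_w$. If $\ell(v)=\ell-m$ with $m\ge1$, then the coefficient of $\xi_v$ in $\tau(\cF)$ has absolute value at most $(6\ell^2)^m$.
\end{lemma}

\begin{proof}
Let $\theta\colon Z\to X_w$ be the Bott--Samelson resolution for a reduced word $(i_1,\ldots,i_\ell)$ of $w$. We use its standard properties from \cite{KumarBook}. Each $J\subseteq[\ell]=\{1,\ldots,\ell\}$ determines a subvariety $Z_J$, the Bott--Samelson variety of the subword indexed by $J$. The classes $[Z_J]$ form a basis of $H_*(Z)$, and each $\theta_*[Z_J]$ is zero or a Schubert class. In $K$-homology,
\[
 \theta_*[\cO_{Z_J}]=\Bigl(\prod_{j\in J}\pi_{i_j}\Bigr)\pi_{w_0},
\]
with the factors in increasing order of $j$. Let $\delta_k$ be the class of the divisor $Z_{[\ell]\setminus\{k\}}$, and let $\partial Z$ be the union of these divisors. Inclusion--exclusion and \eqref{eq:Hecke} give $\theta_*[\cO_Z(-\partial Z)]=\cI_w$.

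The variety $Z$ is a tower of $\mathbb P^1$-bundles. Let $a_k$ be the first Chern class of the relative tangent bundle of the $k$-th step. The Riemann--Roch theorem gives
\begin{equation}\label{eq:RR}
 \tau(\cF)=\theta_*\Bigl(\prod_{k=1}^{\ell}\frac{a_k}{1-e^{-a_k}}\,
 e^{-\varepsilon\delta_k}\cap[Z]\Bigr),
\end{equation}
where $\varepsilon=1$ for $\cF=\cI_w$ and $\varepsilon=0$ for $\cF=\cO_w$.

By the Chevalley formula on $Z_J$,
\[
 a_k\cap[Z_J]=\sum_{j\in J,\ j\le k}
 \bigl\langle\alpha_{i_j}^\vee,\ s_{J\cap(j,k]}\,\alpha_{i_k}\bigr\rangle\,[Z_{J\setminus\{j\}}],
\]
where $s_{J\cap(j,k]}$ is the ordered product of the $s_{i_q}$ with $q\in J$ and $j<q\le k$. A pairing between a real affine coroot and a real affine root is a Cartan integer of $G$, so it has absolute value at most $3$. Next, $\delta_k\cap[Z_J]=[Z_{J\setminus\{k\}}]$ if $k\in J$. If $k\notin J$, then $\delta_k\cap[Z_J]=a_k\cap[Z_J]$, because the normal bundle of a section is the relative tangent bundle.

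Give $H_*(Z)$ the norm $\|\sum_Jc_J[Z_J]\|=\sum_J|c_J|$. We have shown that each of the $2\ell$ operators $a_k$, $\delta_k$ has norm at most $3\ell$. The Taylor coefficients of $x/(1-e^{-x})$ and of $e^{-x}$ have absolute value at most $1$. So the degree $m$ part of the product in \eqref{eq:RR} is a combination of at most $(2\ell)^m$ monomials, with coefficients of absolute value at most $1$. Its cap product with $[Z]$ has norm at most $(2\ell)^m(3\ell)^m$. Applying $\theta_*$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:short}
Theorem \ref{thm:main} holds when $\ell(w)\le L$.
\end{proposition}

\begin{proof}
Put $C=6L^2$, so that $c=4LC$. We work on the span of the $\xi_w$ with $\ell(w)\le L$. Let $A$ be either of the operators $\xi_w\mapsto\tau(\cI_w)$ and $\xi_w\mapsto\tau(\cO_w)$. Write $A=1+A_1+\cdots+A_L$, where $A_m$ lowers length by $m$. By \eqref{eq:degree}, \eqref{eq:triangular} and Lemma \ref{lem:BS},
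\begin{equation}\label{eq:Abound}
 |A_m|\le C^mD^m .
\end{equation}
For $m\le L$ we have $m!\,C^m\le c^m$. So $|A|\le e^{cD}$, which is (b).

For $1\le m\le L$, the part of $e^{cD}A$ that lowers length by $m$ is
\[
 \frac{c^m}{m!}D^m+\sum_{k=1}^m\frac{c^{m-k}}{(m-k)!}D^{m-k}A_k
 \ \ge\ \frac{c^m}{m!}\Bigl(1-\sum_{k=1}^m\Bigl(\frac{mC}{c}\Bigr)^k\Bigr)D^m\ \ge\ 0,
\]
since $mC/c\le1/4$. So $e^{cD}A\ge1$, which is (a).

For (c), take $A\xi_w=\tau(\cO_w)$, and write $A^{-1}=1+B_1+\cdots+B_L$ in the same way. The operator $B_k$ is a signed sum of the products $A_{k_1}\cdots A_{k_q}$ over the $2^{k-1}$ compositions of $k$. By \eqref{eq:Abound}, $|B_k|\le(2C)^kD^k$. The coefficient of $\cO_v$ in $\tau_c^{-1}(\xi_w)$ is the coefficient of $\xi_v$ in $A^{-1}e^{-cD}\xi_w$. The part of $A^{-1}e^{-cD}$ that lowers length by $m$, multiplied by $(-1)^m$, is
\[
 \frac{c^m}{m!}D^m+\sum_{k=1}^m(-1)^k\frac{c^{m-k}}{(m-k)!}B_kD^{m-k}
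 \ \ge\ \frac{c^m}{m!}\Bigl(1-\sum_{k=1}^m\Bigl(\frac{2mC}{c}\Bigr)^k\Bigr)D^m\ \ge\ 0,
\]
since $2mC/c\le1/2$. This proves (c).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We argue by induction on $\ell(w)$. By Proposition \ref{prop:short}, we may assume that $\ell(w)>L$. Write $w=xt_\mu$. If $-\langle\mu,\alpha_i\rangle\le2f$ held for all $i$, then \eqref{eq:length} would give $\ell(w)\le L$. So there is an index $i$ with $-\langle\mu,\alpha_i\rangle>2f$.

Put $t=t_{-f\omega_i^\vee}$. This is a nontrivial antidominant translation in $\Waf$, of length at most $L$. The coweight $\mu+2f\omega_i^\vee$ is antidominant and has the same stabilizer as $\mu$. Hence $y=wt^{-2}$ lies in $W^0$. Set $w'=yt$, and let $\cF'$ be $\cI_{w'}$ or $\cO_{w'}$ according as $\cF$ is $\cI_w$ or $\cO_w$. By \eqref{eq:factor} and Proposition \ref{prop:factor},
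\[
 \cF=\cF'\,\cO_t,\qquad \xi_w=\xi_{w'}\,\xi_t .
\]
Both $w'$ and $t$ are shorter than $w$, so the theorem holds for them. The maps $\tau$, $\tau_c$ and $e^{cD}$ are ring homomorphisms. By \eqref{eq:Hpos} and \eqref{eq:abs},
\begin{align*}
 \tau_c(\cF)&=\tau_c(\cF')\,\tau_c(\cO_t)\ \ge\ \xi_{w'}\,\xi_t=\xi_w,\\
 |\tau(\cF)|&\le|\tau(\cF')|\,|\tau(\cO_t)|\ \le\ (e^{cD}\xi_{w'})(e^{cD}\xi_t)=e^{cD}\xi_w .
\end{align*}
These are (a) and (b). Finally, \eqref{eq:Kpos} gives
\[
 (-1)^{\ell(w)}\tau_c^{-1}(\xi_w)
 =\bigl((-1)^{\ell(w')}\tau_c^{-1}(\xi_{w'})\bigr)\bigl((-1)^{\ell(t)}\tau_c^{-1}(\xi_t)\bigr)\in\cA,
\]
which is (c).
\end{proof}

\section{Concluding remarks}\label{sec:final}

We have not tried to optimize the constant $c\le24h^{12}$. It cannot, however, be replaced by an absolute constant.

\begin{proposition}\label{prop:necessary}
For every integer $N$, the conclusion of Theorem \ref{thm:intro}(ii) fails at level $N$ for some group $SL_n$.
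\end{proposition}

\begin{proof}
The Grassmannian $Y$ of $k$-planes in $\mathbb C^n$ is a minuscule Schubert variety in the affine Grassmannian of $PGL_n$. The normalizer of the Iwahori subgroup permutes the components of that space transitively. So $Y$ is also a Schubert variety in the affine Grassmannian of $SL_n$, with its usual Schubert subvarieties and with $\cO(1)$ the Pl\"ucker bundle.

Index these subvarieties by partitions. On $Y$, the basis dual to the ideal sheaves consists of the structure sheaves $\cO^\kappa$ of the opposite Schubert varieties. The coefficient of $\cI_\kappa$ in $\tau_N^{-1}(\xi_\nu)$ is therefore
\[
 \int_{X_\nu}\ch\bigl(\cO^\kappa\otimes\cO(-N)\bigr).
\]
Take $\kappa=(1^k)$. The corresponding opposite Schubert variety is the zero locus of a regular section of the dual tautological bundle. If $x_1,\ldots,x_k$ are the Chern roots of that bundle, the Koszul resolution gives
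\[
 \ch\bigl(\cO^\kappa\otimes\cO(-N)\bigr)=\prod_{i=1}^k(1-e^{-x_i})\,e^{-Nx_i}
 =x_1\cdots x_k\prod_{i=1}^k\varphi(-x_i),
\]
where
\[
 \varphi(x)=\sum_{j\ge0}\varphi_jx^j=e^{Nx}\,\frac{e^x-1}{x}.
\]
By the Cauchy identity, the integral for $\nu=\kappa+\lambda$ equals $(-1)^{|\lambda|}\det(\varphi_{\lambda_i-i+j})$.

Suppose that (ii) holds at level $N$ for all $n$. Letting $k$ and $n-k$ grow, we see that the specialization $h_j\mapsto\varphi_j$ is nonnegative on every Schur function. The Edrei--Thoma theorem \cite{Edrei,Thoma} then gives
\[
 \varphi(x)=e^{\gamma x}\prod_{j}\frac{1+p_jx}{1-q_jx},
 \qquad \gamma,p_j,q_j\ge0,\quad\sum_j(p_j+q_j)<\infty .
\]
Such a function has only real zeros. But $\varphi(2\pi\sqrt{-1})=0$, a contradiction.
\end{proof}

This obstruction concerns only part (ii) of Theorem \ref{thm:intro}. We do not know whether the classes $\tau(\cI_w)$ and $\tau(\cO_w)$ are always Schubert nonnegative at level zero. Nor do we know whether, outside type $A$, some other Hopf isomorphism has both sign properties.

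For a given group and a given isomorphism, these are finite problems. Let $\sigma\colon K_*(\Gr)\to H_*(\Gr)$ be any ring homomorphism. The induction in Section \ref{sec:proof} shows that if $\sigma(\cI_w)\ge0$ whenever $\ell(w)\le L$, then $\sigma(\cI_w)\ge0$ for all $w\in W^0$.

\end{document}
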